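\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim*}{Claim}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{The Bertsimas--Sim Algorithm Is Optimal:\\ Complexity Gaps between Nominal and Robust Network Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budgeted uncertainty is a standard model for optimization with uncertain costs: each of $m$ elements has a nominal cost, and an adversary may raise at most $\Gamma$ of these costs. Bertsimas and Sim showed in 2003 that an optimal robust solution can be found by solving $m+1$ nominal problems. Later work has roughly halved this number, but it has remained open whether the linear overhead can be avoided.

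We show that it cannot. With black-box access to the nominal problem, exactly $\lceil (m-\Gamma)/2\rceil+1$ calls are necessary and sufficient. For explicit graphs, robust minimum cut, shortest path and assignment require $m^{2-o(1)}$ time, already for $\Gamma=1$, although their nominal versions take almost linear time. The bound for cuts assumes the Strong Exponential Time Hypothesis (SETH), and the other two assume the $k$-cycle hypothesis. The latter hypothesis also implies that the quickest path algorithm of 1990 is essentially optimal. For $\kappa$ knapsack budgets, we prove under SETH that the exponent of robust shortest path is exactly $\kappa+1$. Our reductions read the dual variable of the budget as time, and reuse a mechanism that Aubian et al.\ applied to interval temporal graphs.

Spanning trees escape these bounds: we compute a robust minimum spanning tree in $O(m\log^2 m)$ time for every $\Gamma$.
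\end{abstract}

\section{Introduction}

The costs in a network are rarely known exactly when a route or an assignment has to be chosen. Robust optimization asks for a solution whose worst-case cost is minimum. For most descriptions of the uncertainty, this makes even shortest paths NP-hard. The \emph{budgeted} model of Bertsimas and Sim~\cite{BS} is the best-known exception. Each of the $m$ elements has a nominal cost and a possible deviation, and at most $\Gamma$ elements deviate at once. Their algorithm tries $m+1$ values of a threshold $\theta$ and solves one ordinary, or \emph{nominal}, problem for each. Every polynomial problem thus stays polynomial, but a linear running time becomes quadratic.

Several works have tried to lower this overhead. \'Alvarez-Miranda, Ljubi\'c and Toth~\cite{ALT} reduced the number of nominal problems to $m-\Gamma+2$, and Lee and Kwon~\cite{LK} reduced it to $\lceil(m-\Gamma)/2\rceil+1$. Pruning rules discard many thresholds in practice~\cite{HRS,BGK}, but do not give a sublinear worst-case bound. With $\kappa$ knapsack constraints on the deviations, Poss~\cite{Poss} solves $O(m^\kappa)$ nominal problems. For paths, the case $\Gamma=1$ is older than the model itself: it is the \emph{quickest path} problem, whose quadratic algorithms date from 1990 and 1991~\cite{CC,RSX}. We know of no lower bound that explains any of these running times. We therefore ask whether robustness has to cost a factor proportional to $m$.

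A similar question was answered in a different area by Aubian, Brunelli, Dragan, Ducoffe, Habib, Ibiapina and Viennot~\cite{ABD}. They showed, conditionally, that fastest and shortest paths in temporal graphs become polynomially harder when edges are present during intervals instead of at single instants. Their reductions keep one large graph permanently available and test it at many different times. A path enters this graph with an index $i$ and leaves it with an index $j$. Time enforces one inequality between $i$ and $j$, and two ramps of opposite slopes in the objective enforce the other. The path thus has to remember its index, although the graph is not copied for each index.

A robust instance has no notion of time. Our starting point is that the threshold $\theta$ can play this role, because all the edges of a solution are evaluated at the same $\theta$.

\begin{table}[t]
\centering\small
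\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|l|}
\hline
Problem & Previous upper bound & This paper & Assumption\\
\hline
Number of black-box calls & $\lceil\frac{m-\Gamma}{2}\rceil+1$ \cite{LK} & $\ge\lceil\frac{m-\Gamma}{2}\rceil+1$ (Th.~\ref{th:oracle}) & none\\
Minimum $st$-cut & $m^{2+o(1)}$ \cite{BS,CKL} & $\ge m^{2-o(1)}$ (Th.~\ref{th:cut}) & SETH\\
Shortest path & $\tO(m^2)$ \cite{BS} & $\ge m^{2-o(1)}$ (Th.~\ref{th:sparse}) & $k$-cycle\\
Shortest path, $m=\Theta(n^2)$ & $O(n^4)$ \cite{BS} & $\ge n^{4-o(1)}$ (Th.~\ref{th:dense}) & 4-clique$^*$\\
Assignment & $m^{2+o(1)}$ \cite{BS,CKL} & $\ge m^{2-o(1)}$ (Cor.~\ref{cor}) & $k$-cycle\\
Quickest path & $\tO(m^2)$ \cite{CC,RSX} & $\ge m^{2-o(1)}$ (Cor.~\ref{cor}) & $k$-cycle\\
Shortest path, $\kappa$ knapsacks & $\tO(m^{\kappa+1})$ \cite{Poss} & $\ge m^{\kappa+1-o(1)}$ (Th.~\ref{th:knap}) & SETH\\
Spanning tree & $\tO(m^2)$ \cite{BS} & $O(m\log^2m)$ (Th.~\ref{th:tree}) & none\\
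\hline
\end{tabular}
\caption{Robust problems with $m$ elements (edges) and $n$ vertices. All the nominal graph problems can be solved in $m^{1+o(1)}$ time. The starred bound concerns combinatorial algorithms only.}
\label{tab}
\end{table}

\paragraph*{Our contribution}
We first settle the question unconditionally in the generality in which Bertsimas and Sim state their theorem. If the nominal problem is given by a black box, then the number of calls made by Lee and Kwon cannot be lowered even by one. This holds for adaptive calls with arbitrary weights.

We then show that looking inside the box does not help for the basic network problems. Robust minimum cut needs quadratic time under SETH. Robust shortest path, robust assignment and quickest path need quadratic time under the $k$-cycle hypothesis. On dense graphs, combinatorial algorithms for these three problems need $n^{4-o(1)}$ time unless 4-cliques can be detected faster. All these bounds hold for $\Gamma=1$.

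Our most involved reduction concerns knapsack budgets. It shows under SETH that the algorithm of Poss is optimal for shortest paths, for every fixed number of budgets. It uses a graph of subpolynomial size in which an optimal path reads all the digits of the threshold.

Finally, we give a near-linear algorithm for robust spanning trees. It relies on the fact that, with $\theta$ as time, each edge belongs to the minimum spanning tree during a single interval. Table~\ref{tab} lists the results.

\subparagraph*{More related work.}
Ramps also appear in lower bounds for partially dynamic shortest paths, starting with Roditty and Zwick~\cite{RZ}. Theorems~\ref{th:sparse} and~\ref{th:dense} are static counterparts of the dynamic lower bounds of Probst Gutenberg, Vassilevska Williams and Wein~\cite{PVW} and of Saha, Vassilevska Williams, Xu and Ye~\cite{SVXY}, and they follow the same plan for encoding cycles and cliques. Testing orthogonality with a cut comes from the work on flows in~\cite{AVY,Dahl}. The three-fold recursion of Section~\ref{sec:knap} is modeled on the parametric shortest path constructions of Carstensen~\cite{Car} and of Mulmuley and Shah~\cite{MS}, see also~\cite{GR}. Our black-box argument uses a hiding set in the sense of Kaibel and Weltge~\cite{KW}. Oracle lower bounds for other uncertainty sets were given by Buchheim~\cite{Buch}. For spanning trees, the case $\Gamma=1$ was solved in $O(m\log n)$ time by Punnen and Nair~\cite{PN}, and recursion by contraction and deletion is the offline technique of Eppstein~\cite{Epp}.

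\paragraph*{Structure of the paper}
Section~\ref{sec:prel} defines the models. Sections~\ref{sec:oracle} and~\ref{sec:cut} treat black-box algorithms and cuts. Section~\ref{sec:path} treats paths and related problems, and Section~\ref{sec:tree} presents the algorithm for spanning trees.

\section{Preliminaries}\label{sec:prel}

Let $E$ be a set of $m$ elements and let $\X$ be a non-empty family of subsets of $E$. The \emph{nominal problem} is to find, for given weights $w\in\mathbb{R}^E$, a set $X\in\X$ minimizing $w(X)=\sum_{e\in X}w_e$.

In a robust instance, each element has a \emph{cost} $c_e$, a \emph{deviation} $d_e\ge0$ and a \emph{price} $\pi_e>0$, and there is an integer \emph{budget} $\Gamma\ge1$. The \emph{robust problem} is to find $X\in\X$ minimizing
\[
R(X)=c(X)+\max\Big\{\sum_{e\in X}d_e\xi_e:\ \xi\in[0,1]^X,\ \sum_{e\in X}\pi_e\xi_e\le\Gamma\Big\}.
\]
Except in Section~\ref{sec:knap}, all prices are $1$. This is the \emph{cardinality model} of~\cite{BS}, in which $R(X)$ is $c(X)$ plus the $\Gamma$ largest deviations in $X$. In the model with \emph{$\kappa$ knapsack budgets}, prices are arbitrary and $E$ is partitioned into $\kappa$ groups. Each group has its own budget and contributes its own maximum to $R(X)$. This is a special case of the model of~\cite{Poss}, where constraints may overlap.

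For one budget, linear programming duality gives
\begin{equation}\label{eq:dual}
R(X)=\min_{\theta\ge0}\big(\Gamma\theta+w^\theta(X)\big),\qquad\text{where } w^\theta_e=c_e+\max\{0,d_e-\pi_e\theta\}.
\end{equation}
The minimum is attained at $0$ or at one of the ratios $d_e/\pi_e$. Solving the nominal problem for each of these $m+1$ \emph{thresholds} is the Bertsimas--Sim algorithm. With $\kappa$ groups, one tries $O(m^\kappa)$ tuples of thresholds.

In graph problems, $E$ is the edge set, and $\X$ consists of the simple $st$-paths, the $st$-cuts, the perfect matchings of a bipartite graph (assignments), or the spanning trees. All numbers are then non-negative integers. We say that an algorithm takes $O(m^\alpha)$ time if, for every constant $\gamma$, it does so on a word RAM when all numbers are at most $m^\gamma$. Lower bounds for $\Gamma=1$ extend to every fixed $\Gamma$. Indeed, we can add $\Gamma-1$ edges of cost zero and maximum deviation that belong to every solution: in series for paths, between $s$ and $t$ for cuts, and as separate components for assignments.

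We use three hypotheses.
\begin{itemize}
\item \emph{SETH.} In the problem $k$-OV, we are given $k$ sets of $N$ vectors from $\{0,1\}^D$. We must decide whether one vector can be chosen from each set so that their bitwise AND is zero. SETH implies that, for all $k\ge2$ and $\eps>0$, there is a $\gamma$ such that $k$-OV with $D=\lceil\gamma\log N\rceil$ has no $O(N^{k-\eps})$-time algorithm~\cite{Wil}. We only use this consequence.
\item \emph{The $k$-cycle hypothesis}~\cite{AHR,PVW}. For every $\eps>0$, there is a $k$ such that a directed cycle of length $k$ cannot be detected in $O(m^{2-\eps})$ time in digraphs with $m$ arcs.
\item \emph{The combinatorial 4-clique hypothesis} (see e.g.~\cite{SVXY}). For every $\eps>0$, no combinatorial algorithm detects a 4-clique in $O(n^{4-\eps})$ time in graphs with $n$ vertices. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication.
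\end{itemize}

\section{Lower bound for black-box algorithms}\label{sec:oracle}

A \emph{black-box algorithm} knows $c$, $d$ and $\Gamma$, but can access $\X$ only through calls. In a call it submits any $w\in\mathbb{R}^E$ and receives a member of $\X$ of minimum weight. In this section, costs may have either sign.

\begin{theorem}\label{th:oracle}
Let $1\le\Gamma<m$ and $h=\lceil(m-\Gamma)/2\rceil$. The optimal worst-case number of calls of a deterministic black-box algorithm for the robust problem is exactly $h+1$. A randomized algorithm with success probability $2/3$ needs at least $(h+1)/3$ calls.
\end{theorem}

\begin{proof}
The upper bound is that of~\cite{LK}, and we recall the argument. Number the elements so that $d_1\ge\dots\ge d_m$, and let $X$ be optimal. If $|X|\le\Gamma$, then $\theta=0$ attains the minimum in~\eqref{eq:dual}. Otherwise, let $p\ge\Gamma$ be the $\Gamma$-th smallest index in $X$. Both $d_p$ and $d_{p+1}$ attain the minimum. It thus suffices to try $0$ and the $h$ thresholds $d_{\Gamma+1},d_{\Gamma+3},\dots$

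For the lower bound, note that $\Gamma-1+2h\le m$. We use the following elements.
\begin{itemize}
\item A set $F$ of $\Gamma-1$ elements, each with cost $0$ and deviation $2h$.
\item For $1\le i\le h$, two elements $e_i,e_i'$, each with cost $-i$ and deviation $2i$.
\end{itemize}
A remaining element, if there is one, belongs to no solution. Let $Y_0=F$, and let $Y_i=F\cup\{e_i,e_i'\}$ for $1\le i\le h$. Let $\X_0$ consist of the sets
\[
F\cup\{e_j\},\quad F\cup\{e'_j\}\quad(1\le j\le h),\qquad F\cup\{e_i,e_j\},\quad F\cup\{e'_i,e'_j\}\quad(1\le i<j\le h).
\]
Put $R_0=2h(\Gamma-1)$. Every $Y_i$ has robust cost $R_0$. The members of $\X_0$ have robust cost $R_0+j$ or $R_0+j-i$, which is larger. Hence $Y_i$ is the unique optimum of the family $\X_0\cup\{Y_i\}$.

Say that $w$ \emph{exposes} $Y_i$ if $w(Y_i)<w(X)$ for all $X\in\X_0$.

\begin{claim*}
A weight vector exposes at most one of $Y_0,\dots,Y_h$.
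\end{claim*}

Indeed, for $i<j$ the multiset union of $Y_i$ and $Y_j$ is also the multiset union of two members $X,X'$ of $\X_0$. These are the first two sets displayed above if $i=0$, and the last two otherwise. Thus $w(Y_i)+w(Y_j)=w(X)+w(X')$, so $Y_i$ and $Y_j$ are not both exposed.

Fix a black box for $\X_0$. We obtain a valid black box for $\X_0\cup\{Y_i\}$ by answering $Y_i$ when it is exposed, and answering as for $\X_0$ otherwise. Suppose that a deterministic algorithm makes at most $h$ calls on $\X_0$. By the claim, some $Y_i$ is never exposed. The algorithm then gives the same output on $\X_0$ and on $\X_0\cup\{Y_i\}$, so it is wrong on one of them.

If a randomized algorithm makes at most $q$ calls, then some $Y_i$ is exposed with probability at most $q/(h+1)$ during the run on $\X_0$. On $\X_0\cup\{Y_i\}$, the algorithm therefore outputs a member of $\X_0$ with probability at least $2/3-q/(h+1)$. This must be at most $1/3$.
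\end{proof}

\noindent\textbf{Remark.} Negative costs account for at most one call. For $h\ge2$, drop $Y_0$ and the sets of size $\Gamma$, and add $h$ to the cost of every $e_i$ and $e'_i$. The same proof gives a deterministic lower bound of $h$ with non-negative costs.

\section{Lower bound for robust minimum cut}\label{sec:cut}

A minimum $st$-cut can be found in $m^{1+o(1)}$ time~\cite{CKL}, so the robust problem takes $m^{2+o(1)}$ time. We show that the exponent cannot be lowered.

\begin{theorem}\label{th:cut}
Under SETH, robust minimum $st$-cut has no $O(m^{2-\eps})$-time algorithm for any $\eps>0$, even in undirected graphs with $\Gamma=1$.
\end{theorem}

\begin{proof}
Let $A=\{a^1,\dots,a^N\}$ and $B$ form an instance of 2-OV in dimension $D$. The graph has terminals $s$ and $t$, a vertex $p_i$ for each coordinate $i$, a vertex $q_b$ for each $b\in B$, and the following edges.
\begin{itemize}
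\item For each $i$, there is a \emph{left ramp}, which is a new path of $N$ edges from $s$ to $p_i$, and a \emph{right ramp}, which is a new path of $N$ edges from $p_i$ to $t$. The $j$-th edge of either ramp has deviation $DNj$. Its cost is $N(N-j)$ on the left ramp and $N(N-j)+Na^j_i$ on the right ramp.
\item For each $b\in B$, there is an edge $sq_b$ of cost $1$ and deviation $0$.
\item For each pair $(b,i)$ with $b_i=1$, there are three edges $sp_i$, $p_iq_b$ and $q_bt$, each of cost $N$ and deviation $0$. Parallel copies can be merged by adding their costs.
\end{itemize}
Let $\sigma$ be the number of pairs in the last item, and let $R_0=N(DN+\sigma)$. The graph has $O(ND)$ edges and is built in linear time. The theorem therefore follows from the next claim.

\begin{claim*}
Some $st$-cut has robust cost less than $R_0+N$ if and only if there is an orthogonal pair.
\end{claim*}

Consider a cut, and let $S$ be the side containing $s$. Call a pair $(b,i)$ with $b_i=1$ \emph{violated} if $q_b\in S$ and $p_i\notin S$. All three edges of a violated pair are cut, and exactly one edge of any other pair is cut. Let $\nu$ be the number of violated pairs.

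For each $i$, choose a cut edge on the right ramp if $p_i\in S$, and on the left ramp otherwise. Let $j_i$ be its index, and let $J=\max_i j_i$. The largest deviation in the cut is at least $DNJ$. Adding the costs, we see that the robust cost is at least
\begin{equation}\label{eq:cut}
R_0+N\Big(\sum_i(J-j_i)+\sum_{i:\,p_i\in S}a_i^{j_i}+2\nu\Big)+|\{b:q_b\notin S\}|.
\end{equation}
Suppose that this is less than $R_0+N$. Then the expression in parentheses is zero, and some $q_b$ lies in $S$. In particular, $j_i=J$ for all $i$. Whenever $b_i=1$, we have $p_i\in S$ because $\nu=0$, and hence $a^J_i=0$. So $a^J$ and $b$ are orthogonal.

Conversely, let $a^J$ and $b$ be orthogonal. For each $i$, the two ramps form an $st$-path. Put into $S$ its vertices before the $J$-th edge of the right ramp if $b_i=1$, and before the $J$-th edge of the left ramp if $b_i=0$. Add $q_b$ to $S$. Each of these $D$ paths is cut once, at an edge of cost $N(N-J)$ and deviation $DNJ$, and no pair is violated. The robust cost is thus $R_0+N-1$.
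\end{proof}

\section{Complexity of robust shortest path}\label{sec:path}

\subsection{Lower bounds in the cardinality model}

The first reduction is the direct translation of the two ramps of~\cite{ABD}.

\begin{theorem}\label{th:sparse}
Under the $k$-cycle hypothesis, robust shortest path has no $O(m^{2-\eps})$-time algorithm for any $\eps>0$. This holds with $\Gamma=1$, both in acyclic digraphs and in undirected graphs.
\end{theorem}

\begin{proof}
Fix $k$, and consider a digraph with $m$ arcs and no isolated vertex. Color coding~\cite{AYZ} reduces the detection of a $k$-cycle to $O(\log m)$ instances in which the vertices are split into $V_0,\dots,V_{k-1}$ and every arc goes from some $V_p$ to $V_{(p+1)\bmod k}$. Take such an instance, with $V_0=\{v_1,\dots,v_q\}$, and modify it as follows.
\begin{itemize}
\item Add a copy $V_k=\{v'_1,\dots,v'_q\}$ of $V_0$, and redirect the arcs leaving $V_{k-1}$ to this copy. All these arcs, and all the other original arcs, get cost $1$ and deviation $0$.
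\item Add vertices $s,t$ and, for each $i$, arcs $sv_i$ and $v'_it$ of cost $q-i$ and deviation $2i$.
\end{itemize}
Whether or not directions are respected, a simple $st$-path consists of an edge $sv_i$, then $\ell\ge k$ edges of the first kind, then an edge $v'_jt$. Its robust cost is
\[
\ell+(q-i)+(q-j)+2\max\{i,j\}=\ell+2q+|i-j|.
\]
This equals $k+2q$ exactly when $i=j$ and $\ell=k$, that is, when the path traces a $k$-cycle through $v_i$. Otherwise it is larger. The new graph has $O(m)$ edges, so an $O(m^{2-\eps})$-time algorithm would detect $k$-cycles in $O(m^{2-\eps}\log m)$ time for every fixed $k$.
\end{proof}

The instances above use at most $n$ thresholds. To reach the bound $n^4$ on dense graphs, we need $n^2$ thresholds while keeping $O(n)$ vertices.

\begin{theorem}\label{th:dense}
Under the combinatorial 4-clique hypothesis, robust shortest path has no combinatorial $O(n^{4-\eps})$-time algorithm on simple graphs with $n$ vertices, for any $\eps>0$. This holds with $\Gamma=1$, both in acyclic digraphs and in undirected graphs.
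\end{theorem}

\begin{proof}
Let $G$ be a loopless graph on $\{0,\dots,n-1\}$, and write $u\sim v$ for adjacency. We take vertices $s,t$ and ten copies of the vertex set, where $x_p$ denotes $x$ in copy $p$. Sums of vertices are taken modulo $n$. The arcs are as follows.
\begin{itemize}
\item \emph{Permanent arcs.} For all $u$, we add $su_1$ and $u_{10}t$. For all $x\sim y$, we add $x_2y_3$, $x_5y_6$ and $x_8y_9$. These arcs have no label and have \emph{rebate} $0$.
\item \emph{Selectors.} For all $u\sim v$, we add $u_1v_2$ and $v_9u_{10}$, with label $(u,v)$ and rebate $nu+v$.
\item \emph{Filters.} For all $u\sim x$ and $p\in\{3,6\}$, we add $x_p(x+u)_{p+1}$ and $(x+u)_{p+1}x_{p+2}$, with label $(u,0)$ and rebate $u$.
\end{itemize}
The graph is simple, since the endpoints of a filter determine $u$ and $x$. It is built in $O(n^2)$ time. Let $L=13n^2$. The cost of an arc is $L$ minus its rebate. A permanent arc has deviation $0$, and an arc with label $(u,v)$ has deviation $2(nu+v)+4u$. This deviation increases with the lexicographic order of the labels.

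\begin{claim*}
Some $st$-path has robust cost at most $11L$ if and only if $G$ has a 4-clique.
\end{claim*}

A path that traverses an arc backwards has at least $12$ edges, and so costs at least $12(L-n^2)>11L$. Every other $st$-path has $11$ arcs, among them two selectors and four filters. Let $(u,v)$ be the largest label on such a path. Each selector has rebate at most $nu+v$, and each filter has rebate at most $u$. The robust cost is therefore at least $11L$, with equality exactly when both selectors have label $(u,v)$ and all four filters have label $(u,0)$. The paths with this property are those of the form
\[
s,\ u_1,\ v_2,\ x_3,\ (x+u)_4,\ x_5,\ y_6,\ (y+u)_7,\ y_8,\ v_9,\ u_{10},\ t.
\]
Such a path exists if and only if $u\sim v$, $v\sim x$, $u\sim x$, $x\sim y$, $u\sim y$ and $y\sim v$. This proves the claim and the theorem.
\end{proof}

In the quickest path problem, edges have transit times $\tau_e$ and capacities $u_e$, and an amount $\sigma$ must be sent along one $st$-path $P$. The goal is to minimize the transmission time $\tau(P)+\sigma/\min_{e\in P}u_e$.

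\begin{corollary}\label{cor}
The running times excluded by Theorems~\ref{th:sparse} and~\ref{th:dense} are also excluded, under the same hypotheses, for quickest path and for robust assignment with $\Gamma=1$.
\end{corollary}

\begin{proof}
Start from a robust shortest path instance with $\Gamma=1$. For quickest path, let $\tau_e=c_e$, $\sigma=(1+\max_e d_e)^2$ and $u_e=\lceil\sigma/(d_e+1)\rceil$. Writing $x=d_e+1$, we have $x\ge\sigma/u_e>\sigma x/(\sigma+x)>x-1$. So the transmission time of $P$, rounded up, is $R(P)+1$.

For assignment, use the acyclic instance. Create a left copy of every vertex except $t$, and a right copy of every vertex except $s$. An arc $uv$ becomes an edge from the left copy of $u$ to the right copy of $v$, with the same cost and deviation. The two copies of each non-terminal vertex are joined by an edge of cost and deviation zero. Since the digraph has no cycle, the perfect matchings are exactly the $st$-paths completed by such zero edges, and robust costs are preserved.
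\end{proof}

\subsection{Lower bound for knapsack budgets}\label{sec:knap}

\begin{theorem}\label{th:knap}
Let $\kappa\ge1$ be fixed. Under SETH, robust shortest path with $\kappa$ knapsack budgets has no $O(m^{\kappa+1-\eps})$-time algorithm for any $\eps>0$, both in acyclic digraphs and in undirected graphs.
\end{theorem}

So far a path has only compared indices with the threshold. To test orthogonality, it must read a whole vector from the threshold while its current vertex remembers another vector. The reading device is therefore copied $N$ times, and must have size $N^{o(1)}$. We first construct this device.

Fix an integer $r\ge1$, and let
\[
B=2^r,\qquad Z=3^rB,\qquad \beta_j=(4B)^{r-j},\qquad K_j=(16Z)^{r+1-j}.
\]
A \emph{code} is a number $\theta=\sum_{j=1}^r x_j\beta_j$ with \emph{digits} $x_j\in\{0,\dots,B-1\}$. Its \emph{remainders} are $\rho_j=\sum_{i>j}x_i\beta_i$ for $0\le j\le r$. They satisfy
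\begin{equation}\label{eq:rem}
\rho_0=\theta,\qquad \rho_{j-1}=\beta_jx_j+\rho_j,\qquad 0\le\rho_j\le\beta_j/4.
\end{equation}

We describe the device as a nondeterministic program with one integer register $z$. Each instruction has a \emph{charge} that is an affine function of $\theta$. For $0\le j\le r$ and an integer $\lambda$ with $|\lambda|\le2K_{j+1}$, we define a program $M_j(\lambda)$. The program $M_0(\lambda)$ is a single instruction, which leaves $z$ unchanged and charges $-2\lambda z\theta$. For $j\ge1$, write $K=K_j$ and $\beta=\beta_j$. Then $M_j(\lambda)$ consists of five steps.
\begin{enumerate}
\item Execute $M_{j-1}(\lambda-K)$.
\item Choose $y\in\{0,\dots,B-1\}$, charge $K\beta y^2+2\lambda\beta zy$, and then set $z:=z+y$.
\item Execute $M_{j-1}(2K)$.
\item Choose $y'\in\{0,\dots,B-1\}$, charge $K\beta y'^2$, and then set $z:=z-y'$.
\item Execute $M_{j-1}(-K)$.
\end{enumerate}
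The recursive calls are well defined because $|\lambda|\le K$. Steps 2 and 4 are one instruction each, and we call them \emph{choices of level $j$}. Given a code $\theta$, the \emph{error} of a run is the sum, over all its choices, of the distance between the chosen value and the digit of $\theta$ at the level of that choice. Choices come in pairs of the same level that act on $z$ with opposite signs. Hence a run with error $\Delta$ ends with its register within $\Delta$ of the initial value.

\begin{proposition}\label{prop:dec}
For every code $\theta$ there are integers $f_0(\theta),\dots,f_r(\theta)$, computable in time polynomial in $r$, with the following property. Consider a run of $M_j(\lambda)$ that starts with register value $z$, keeps the register in $[-Z,Z]$, and has error $\Delta$. Its total charge is at least
\[
f_j(\theta)-2\lambda z\rho_j+\tfrac14K_j\beta_j\Delta,
\]
with equality if $\Delta=0$.
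\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$, the error is zero and we take $f_0=0$.

Let $j\ge1$, and write $x=x_j$ and $g(y)=\beta y^2-2\rho_{j-1}y$. Let $\Delta_1,\Delta_2,\Delta_3$ be the errors of the three recursive calls, and let $\eta_1,\eta_2$ be the net changes of the register during the first two. Then $|\eta_i|\le\Delta_i$, and
\[
\Delta=\Delta_1+\Delta_2+\Delta_3+|y-x|+|y'-x|.
\]
The three calls start with register values $z$, $z+\eta_1+y$ and $z+\eta_1+y+\eta_2-y'$. Step 2 starts with value $z+\eta_1$. Note that
\[
(\lambda-K)z+2K(z+\eta_1+y)-K(z+\eta_1+y+\eta_2-y')=\lambda z+K(y+y')+K(\eta_1-\eta_2).
\]
By the induction hypothesis, the total charge is therefore at least $3f_{j-1}+S_1+S_2+S_3$, where
\begin{align*}
S_1&=Kg(y)+Kg(y'),\\
S_2&=-2\lambda z(\rho_{j-1}-\beta y),\\
S_3&=\tfrac14K_{j-1}\beta_{j-1}(\Delta_1+\Delta_2+\Delta_3)+2\lambda\beta y\eta_1-2K\rho_{j-1}(\eta_1-\eta_2).
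\end{align*}

We bound these terms in turn. By~\eqref{eq:rem}, and since $y-x$ is an integer,
\[
g(y)-g(x)=\beta(y-x)^2-2\rho_j(y-x)\ge\tfrac12\beta|y-x|.
\]
The same holds for $y'$, so $S_1\ge2Kg(x)+\frac12K\beta(|y-x|+|y'-x|)$.

Next, $2|\lambda z|\le4K_{j+1}Z=K/4$, so
\[
S_2=-2\lambda z\rho_j+2\lambda z\beta(y-x)\ge-2\lambda z\rho_j-\tfrac14K\beta|y-x|.
\]

Finally, $|\lambda|\le K$, and both $\beta y$ and $\rho_{j-1}$ are at most $\beta_{j-1}/4$. So the last two terms of $S_3$ have total absolute value at most $K\beta_{j-1}(\Delta_1+\Delta_2)$. Since $K_{j-1}/4\ge2K$, we get $S_3\ge K\beta(\Delta_1+\Delta_2+\Delta_3)$.

Adding the three bounds gives the statement with $f_j=3f_{j-1}+2Kg(x)$. If $\Delta=0$, then $y=y'=x$ and $\eta_1=\eta_2=0$, and all the bounds on the charge are equalities.
\end{proof}

The \emph{decoder} is the program $M_r(0)$ started with $z=0$. It has $2\cdot3^r-1$ instructions, of which $3^r-1$ are choices, so its register always stays in $[-Z,Z]$. By Proposition~\ref{prop:dec}, the run that chooses the digits of $\theta$ has charge $f_r(\theta)$, and every other run has a strictly larger charge. Once $z$ and the chosen value are fixed, the charge of an instruction has the form $p+q\theta$, where $p$ and $q$ are integers of absolute value $2^{O(r^2)}$.

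\begin{proof}[Proof of Theorem~\ref{th:knap}]
Let $A_0,\dots,A_\kappa$ be an instance of $(\kappa+1)$-OV in dimension $D=\lceil\gamma\log N\rceil$. Let $r=\lceil\sqrt D\rceil$, pad the vectors with zeros, and cut each into $r$ blocks of $r$ bits. Let $\theta(a)$ be the code whose digits are the blocks of $a$.

For $b\in A_0$, consider the following nondeterministic procedure, which has rounds $j=1,\dots,r$. Round $j$ sets an $r$-bit mask $\mu$ to the $j$-th block of $b$. It then runs the decoder $\kappa$ times, once for each group $i=1,\dots,\kappa$, each time starting from $z=0$. At every choice of level $j$, it replaces $\mu$ by the bitwise AND of $\mu$ and the chosen value. At the end of the round, it aborts unless $\mu=0$. A complete execution performs $\ell=r(2\cdot3^r-1)$ instructions for each group.

The graph has two parts.
\begin{itemize}
\item \emph{Selection.} There are vertices $s=s_0,s_1,\dots,s_\kappa$. For $1\le i\le\kappa$ and $a\in A_i$, there is an arc from $s_{i-1}$ to $s_i$, which belongs to group $i$.
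\item \emph{Verification.} For each $b\in A_0$, there is a layered digraph from $s_\kappa$ to $t$ whose paths are the non-aborting executions of the procedure for $b$. An inner vertex records $b$, the number of instructions performed, $z$ and $\mu$. An arc performs one instruction, together with any reset or test that follows it, and belongs to the group for which the decoder is being run.
\end{itemize}
There are $O(N\kappa\ell ZB^2)=N\cdot2^{O(r)}=N^{1+o(1)}$ arcs.

Let $W$ be an integer larger than all the values $|p|$ and $|q|$ in the charges. Let $U=\beta_0$, which exceeds every code, and let $C=W+2UW$. Every group has budget $\Gamma=2W\ell$. The data of the arcs are as follows.
\begin{itemize}
\item A verification arc with charge $p+q\theta$ has price $\pi=W-q$, deviation $U\pi$ and cost $C+p-U\pi$. Note that $0<\pi<2W$ and that the cost is non-negative.
\item The selection arc of $a$ has price $\Gamma$, deviation $\Gamma\theta(a)$ and cost $C'-rf_r(\theta(a))-W\ell\theta(a)$. Here $C'$ is a common integer that makes all these costs non-negative.
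\end{itemize}
All numbers can be taken of size $2^{O(r^2)}=N^{O(\gamma)}$, and the instance is built in $N^{1+o(1)}$ time.

\begin{claim*}
Some $st$-path has robust cost at most $R_0=\kappa(C'+\ell C)$ if and only if the $(\kappa+1)$-OV instance has a solution.
\end{claim*}

Consider an $st$-path that selects $a^1,\dots,a^\kappa$ and verifies $b$. Fix a group $i$, and let $\theta=\theta(a^i)$. In this group, the maximum defining $R$ is a fractional knapsack problem. The $\ell$ verification arcs yield $U>\theta$ per unit of price, and their total price is at most $\Gamma$. So they deviate fully. The selection arc, whose price is $\Gamma$, absorbs the rest of the budget and yields $\theta$ per unit. With sums ranging over these $\ell$ verification arcs, the contribution of the group to the robust cost is
\begin{multline*}
C'-rf_r(\theta)-W\ell\theta+\sum_e(C+p_e)+\theta\Big(\Gamma-\sum_e(W-q_e)\Big)\\
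=C'+\ell C+\sum_e(p_e+q_e\theta)-rf_r(\theta).
\end{multline*}
The last sum is the total charge, at $\theta$, of the $r$ decoder runs of group $i$. By Proposition~\ref{prop:dec}, the contribution is at least $C'+\ell C$, with equality exactly when all these runs choose the digits of $\theta(a^i)$.

Hence the robust cost is at most $R_0$ exactly when every decoder run is free of error. In such an execution, the mask at the end of round $j$ is the AND of the $j$-th blocks of $b,a^1,\dots,a^\kappa$. So the error-free execution forms a path exactly when the AND of these vectors is zero. This proves the claim.

An $O(m^{\kappa+1-\eps})$-time algorithm would thus solve $(\kappa+1)$-OV in $O(N^{\kappa+1-\eps/2})$ time for every $\gamma$, contradicting SETH. For undirected graphs, add $R_0+1$ to every cost and forget the directions. The graph is layered, so a path that traverses an arc backwards has extra edges and exceeds the correspondingly shifted bound. Parallel edges can be avoided by subdividing them, giving the new halves cost and deviation zero.
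\end{proof}

\section{Robust spanning tree in near-linear time}\label{sec:tree}

We return to the cardinality model and show that the gap disappears for spanning trees.

\begin{theorem}\label{th:tree}
Given a connected graph with $m$ edges and any budget $\Gamma$, a robust minimum spanning tree can be computed deterministically in $O(m\log^2m)$ time.
\end{theorem}

Let $\theta_1<\dots<\theta_q$ be the distinct values among $0$ and the deviations, and define $i(e)$ by $\theta_{i(e)}=d_e$. Let $T_i$ be the minimum spanning tree for the weights $w^{\theta_i}$, with ties broken by a fixed order of the edges. Let $F_i=\Gamma\theta_i+w^{\theta_i}(T_i)$. By~\eqref{eq:dual}, a tree $T_i$ with minimum $F_i$ is optimal. We compute all the values $F_i$ without writing down all the trees, using the following property.

\begin{proposition}\label{prop:int}
For every edge $e$, the set $\{i:e\in T_i\}$ is either empty or an interval containing $i(e)$.
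\end{proposition}

\begin{proof}
Every weight $w^\theta_f$ is continuous in $\theta$, with slopes in $\{-1,0\}$. The weight of $e$ has slope $-1$ before $d_e$ and slope $0$ after it. So, for every edge $f$, the difference $w_e^\theta-w_f^\theta$ is non-increasing on $[0,d_e]$ and non-decreasing on $[d_e,\infty)$. The set of edges that precede $e$ in the order of weights can therefore only grow as $\theta$ moves away from $d_e$ in either direction. The edge $e$ belongs to the minimum spanning tree exactly when these edges do not connect its endpoints.
\end{proof}

For $l<h$, call an edge $e$ \emph{open} for $(l,h)$ if $l<i(e)<h$, or if $e$ belongs to exactly one of $T_l$ and $T_h$. Otherwise call it \emph{settled}. By Proposition~\ref{prop:int}, a settled edge belongs to all of $T_l,\dots,T_h$ or to none of them. It is also settled for every subrange, and its weight is affine on $[\theta_l,\theta_h]$.

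Let $H_{l,h}$ be the multigraph obtained by contracting the settled edges of $T_l$ and deleting the other settled edges. Each remaining edge stores whether it belongs to $T_l$ and whether it belongs to $T_h$. Let $\varphi_{l,h}$ be the total weight of the contracted edges, stored as an affine function on $[\theta_l,\theta_h]$.

The algorithm first computes $T_1,T_q,F_1,F_q$ directly. If $q>2$, it builds $H_{1,q}$ and $\varphi_{1,q}$, and calls the following procedure on $(1,q)$.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Procedure} $\textsc{Solve}(l,h,H_{l,h},\varphi_{l,h})$
\begin{enumerate}
\item If $h-l\le1$, return. Otherwise let $i=\lfloor(l+h)/2\rfloor$.
\item Compute the minimum spanning tree $T$ of $H_{l,h}$ for $w^{\theta_i}$.
\item Set $F_i:=\Gamma\theta_i+\varphi_{l,h}(\theta_i)+w^{\theta_i}(T)$.
\item For each $(l',h')\in\{(l,i),(i,h)\}$, find the edges of $H_{l,h}$ that are settled for $(l',h')$. Contract those in $T$ and delete the others to obtain $H_{l',h'}$. Add the weights of the contracted edges to $\varphi_{l,h}$ to obtain $\varphi_{l',h'}$, and recurse.
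\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
Contracting edges of the minimum spanning tree and deleting edges outside it leaves the rest of that tree unchanged. Hence the tree $T$ of Step 2 consists of the open edges of $T_i$. Step 3 thus computes $F_i$ correctly, and Step 4 knows which edges of $H_{l,h}$ belong to $T_i$. By induction, each recursive call receives the right arguments.

The multigraph $H_{l,h}$ is connected. If it has $m'$ edges, the call takes $O(1+m'\log m)$ time with Kruskal's algorithm, not counting recursion. At a fixed depth of the recursion, the ranges have disjoint interiors. An edge $e$ is open for at most three of them: one that contains $i(e)$ in its interior and, by Proposition~\ref{prop:int}, at most two across which its membership changes. Each depth therefore takes $O(m\log m)$ time, and there are $O(\log m)$ depths. One last spanning tree computation, at an index minimizing $F_i$, gives the solution.
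\end{proof}

\noindent\textbf{Remark.} The proof uses only the greedy algorithm, contraction and deletion. It therefore finds a robust minimum basis of any matroid with $O(m\log m)$ independence tests.

\section{Conclusion}

The linear overhead of the Bertsimas--Sim algorithm is necessary. This holds unconditionally and exactly for black-box algorithms, and under standard hypotheses for cuts, paths and assignments. For spanning trees, a polylogarithmic overhead suffices. We mention three remaining questions.

First, our bound for shortest paths in the cardinality model rests on the $k$-cycle hypothesis. Can it be derived from SETH? The decoder does not give this, because it needs large prices, and simulating a price $\pi$ takes $\pi$ edges of unit price.

Second, Theorem~\ref{th:dense} concerns combinatorial algorithms only. What is the exponent of robust shortest path on dense graphs when fast matrix multiplication is allowed?

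Finally, road networks motivate much of the work on robust paths, and they are close to planar. Our reductions do not produce planar graphs, and we leave the exact complexity of the planar case open.

\end{document}
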